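\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0ex,topsep=0ex,parsep=0.4ex}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically optimal diameter bounds for colouring reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, maximum degree $\Delta$ and clique number $\omega$, and let $k\ge\Delta+2$. Cambie, Cames van Batenburg and Cranston showed that any proper $k$-colouring of $G$ can be turned into any other by fewer than $2n$ single-vertex recolourings, and conjectured that $\frac32n$ suffice. This was recently disproved, by a margin of $n/(3k\cdot k!)$. We prove that the conjecture is asymptotically true unless some clique needs all but boundedly many of the colours: $(\frac32+o(1))n$ recolourings suffice as $k-\omega\to\infty$, even for $k=\Delta+2$. In particular this holds for all graphs when $k-\Delta\to\infty$, however slowly. The constant $\frac32$ is optimal. With no assumption on cliques, we show that $(\frac53+o(1))n$ recolourings suffice as $k\to\infty$.
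\end{abstract}

\section{Introduction}

Suppose that one proper colouring of a graph has to be turned into another, one vertex at a time, without ever creating a monochromatic edge. The possible routes are the paths of the \emph{reconfiguration graph} $\C_k(G)$. Its vertices are the proper $k$-colourings of $G$, and its edges join colourings that disagree at exactly one vertex. Its diameter is the number of steps needed in the worst case. Throughout, $n$, $\Delta$, $\omega$ and $\mu$ denote the order, maximum degree, clique number and matching number of $G$.

The graph $\C_k(G)$ is connected for all $k\ge\Delta+2$~\cite{Jerrum}. In this range Cereceda~\cite{Cereceda} bounded its diameter by $O(n\Delta)$, and Cambie, Cames van Batenburg and Cranston~\cite{CCC} reduced this to $2n-1$. Complete graphs and balanced complete bipartite graphs have reconfiguration diameter $\lfloor\frac32n\rfloor$, which suggested the following.

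\begin{conjecture}\label{conj}\cite{CCC,Large}
If $k\ge\Delta+2$, then $\diam\C_k(G)\le\frac32n$.
\end{conjecture}

Several cases are known.

\begin{prop}\cite{CCC,Large,Stability,DeMeyer}
Conjecture~\ref{conj} holds if
\begin{enumerate}[(i)]
\item $k\ge2\Delta-1$;
\item $\Delta\le3$, or $G$ is complete multipartite;
\item $G$ is bipartite.
\end{enumerate}
\end{prop}

Cames van Batenburg first refuted a stronger form of the conjecture, with $n+\mu$ in place of $\frac32n$~\cite{Large}, and then the conjecture itself~\cite{Stability}. For all $\Delta+2\le k\le2\Delta-2$ he found graphs with $\diam\C_k(G)\ge(\frac32+\frac1{3k\cdot k!})n$. The excess vanishes quickly as $k$ grows, while the best general upper bound in the literature is still $2n-1$. So it remained open whether $\frac32$ is the right leading constant for large $k$.

\subsection*{Results}

We show that only cliques with $k-O(1)$ vertices can stand in the way.

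\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that the following holds. Let $G$ be a graph, let $k\ge\max\{\Delta+2,C\}$, and let $t$ be the number of vertices that lie in a clique with more than $k-C$ vertices. Then
$$\diam\C_k(G)\le\left(\tfrac32+\eps\right)n+\tfrac16t.$$
\end{theorem}

Since $\omega\le\Delta+1$ and $t\le n$, we obtain the following.

\begin{corollary}\label{cor}
Let $k\ge\Delta+2$. Uniformly over all graphs $G$,
\begin{enumerate}[(i)]
\item $\diam\C_k(G)\le(\frac32+o(1))n$ as $k-\omega\to\infty$;
\item $\diam\C_k(G)\le(\frac32+o(1))n$ as $k-\Delta\to\infty$;
\item $\diam\C_k(G)\le(\frac53+o(1))n$ as $k\to\infty$.
\end{enumerate}
\end{corollary}

The constant in (i) and (ii) is attained by $K_{\Delta,\Delta}$. The error term cannot be omitted, because the counterexamples in~\cite{Stability} include the case $k=2\Delta-2$. We have not been able to replace $\frac53$ by $\frac32$ in (iii).

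Part (i) determines the diameter asymptotically for regular graphs of large degree and bounded clique number. Such graphs satisfy $\diam\C_k(G)\ge n+\mu$ by~\cite[Proposition~3]{CCC}, and $\mu=(\frac12-o(1))n$ by Vizing's theorem. For them, the formula $\diam\C_{\Delta+2}(G)=n+\mu$ predicted by the Regular Cereceda Conjecture of~\cite{CCC} is therefore correct up to $o(n)$.

\subsection*{Method and organization}

We put the colours in a random order and process them in turn. About half of the vertices have a target colour that precedes their initial colour, and these should be recoloured once. The others should be recoloured twice. The difficulty is to find, for each of them, a single temporary colour that it can keep for the whole of its wait. Initially a vertex may have just one colour to move to, and a large clique never has many unused colours.

In Section~\ref{sec:slack} we spend $O(\eps n)$ steps to give the vertices more room. In Section~\ref{sec:plan} we divide the remaining vertices into three kinds, and show that it suffices to schedule almost all of them. Section~\ref{sec:time} introduces the random order. Section~\ref{sec:cliques}, the core of the paper, schedules the large cliques, and Section~\ref{sec:roomy} schedules the other vertices and completes the proof. Some open problems follow.

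\section{Creating slack}\label{sec:slack}

Fix a graph $G$, an integer $k\ge\Delta+2$ and two proper $k$-colourings $\alpha,\beta$. Let $0<\eps\le\frac1{100}$. All constants implicit in $O(\cdot)$ are absolute, so it suffices to prove Theorem~\ref{thm:main} with $O(\eps)$ in place of $\eps$.

As steps are reversible, we may apply them to either colouring, and we keep the names $\alpha,\beta$ for the results. Every vertex starts with the list $L(v)=[k]$. Once $\alpha(v)=\beta(v)$ we may \emph{fix} $v$, that is, delete $v$ and remove its colour from the lists of its neighbours. It then suffices to connect $\alpha$ and $\beta$ as $L$-colourings of the remaining graph $H$. The \emph{slack} of $v$ is $|L(v)|-\deg_H(v)$. It starts at $2$ or more, and fixing other vertices never decreases it.

\begin{lemma}\label{lem:basic}\cite{CCC}
Suppose that every vertex of $H$ has slack at least $2$.
\begin{enumerate}[(i)]
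\item Any two $L$-colourings of $H$ are at distance at most $2|V(H)|$.
\item Any given vertex $v$ can be fixed after at most three steps.
\end{enumerate}
\end{lemma}

We recall the argument for (ii). Some $c\in L(v)$ occurs at most once in total on $N(v)$ in $\alpha$ and $\beta$. Remove this occurrence, and then give $v$ colour $c$ in both colourings.

Let $\omega(v)$ be the size of a largest clique of $G$ containing $v$, and put $d(v)=k-\omega(v)$. We will make the slack of $v$ proportional to $d(v)$ by fixing pairs of its neighbours at equal colours. This use of a random partial colouring comes from the work of Reed and Molloy~\cite{Reed,MolloyReed}; see~\cite{HKMT} for a version known as slack generation.

Call two distinct nonadjacent vertices \emph{twins} if they have at least $0.9k$ common neighbours. Let $M$ be a maximal family of disjoint pairs of twins. For a vertex $v$, put $a(v)=k-\deg(v)$, let $q(v)$ be the number of nonadjacent pairs in $N(v)$, and let $p(v)$ be the number of pairs of $M$ contained in $N(v)$.

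\begin{lemma}\label{lem:twins}
Every vertex $v$ satisfies $d(v)\le100\,\big(a(v)+q(v)/k+p(v)\big)$.
\end{lemma}
\begin{proof}
Write $a,q,p$ for the three parameters. We may assume that $a\le k/100$. For $x\in N(v)$, let $q_x$ be the number of nonneighbours of $x$ in $N(v)\setminus\{x\}$. Then $x$ has at most $a+q_x$ neighbours outside $N(v)$, so at most $ak+2q$ edges leave $N(v)$.

Let $U=\{x\in N(v):q_x\le k/25\}$. Then $|U|\ge k-a-50q/k$, and any two nonadjacent vertices of $U$ are twins. If $M$ pairs $x\in U$ with $y\notin N(v)$, then $y$ has at least $0.9k-a-q_x\ge0.85k$ neighbours in $N(v)$. Hence there are at most $2a+3q/k$ such pairs. By the maximality of $M$, the unpaired vertices of $U$ form a clique. It follows that $\omega(v)\ge k-3a-53q/k-2p$.
\end{proof}

\begin{lemma}\label{lem:slack}
Put $\rho=\eps^2/3200$. In $O(\eps n)$ steps we can fix a set of vertices such that every remaining vertex $v$ with $d(v)\ge\eps^{-3}$ has slack at least $\rho\,d(v)$.
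\end{lemma}
\begin{proof}
A \emph{unit} is a single vertex or a pair in $M$. For each colour $c$, select every unit independently with probability $\eps/k$, and let $A_c$ be the union of the selected units. Each vertex lies in $A_c$ with probability at most $2\eps/k$. Let $I_c$ consist of the vertices of $A_c\setminus(A_1\cup\dots\cup A_{c-1})$ that have no neighbour in $A_c$.

For $c=1,\dots,k$ do the following in both colourings. Recolour every vertex of colour $c$ that has a neighbour in $A_c$, and then give colour $c$ to all of $I_c$. Finally, fix the sets $I_c$. The steps of the second kind number at most $4\eps n$ in expectation. Let $Y$ count the steps of the first kind in $\alpha$. The numbers of vertices having colour $c$ at the start of round $c$ sum to at most $n+Y$, and $A_c$ is independent of the earlier rounds. So $\E Y\le2\eps(n+\E Y)$, whence $\E Y\le4\eps n$. The same holds for $\beta$.

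Now let $d(v)\ge\eps^{-3}$. If $v$ is not fixed, its slack is at least $a(v)$ plus the number of colours $c$ with $|N(v)\cap I_c|\ge2$. We may therefore assume that $a(v)<d(v)/200$, and then $q(v)/k+p(v)\ge d(v)/200$ by Lemma~\ref{lem:twins}. Let $Z$ count the colours $c$ for which some nonadjacent pair $\{x,y\}\subseteq N(v)$ satisfies
$$A_c\cap\big(N(v)\cup N(x)\cup N(y)\big)=\{x,y\}.$$
For fixed $c$, different pairs give disjoint events. At most $6k$ units meet the three neighbourhoods. So each event has probability at least $(1-6\eps)(\eps/k)^2$, and at least $(1-6\eps)\eps/k$ if $\{x,y\}\in M$. Thus $Z$ is binomial with mean
$$m\ge\tfrac14\eps^2\big(q(v)/k+p(v)\big)\ge4\rho\,d(v).$$
Chebyshev's inequality gives $\Pr(Z<m/2)\le4/m=O(\eps)$. A colour $c$ counted by $Z$ has $x,y\in I_c$ unless $x$ or $y$ lies in an earlier set $A_{c'}$, which has conditional probability at most $4\eps$. By Markov's inequality, more than $m/4$ colours are lost in this way with probability at most $16\eps$.

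Hence the probability that $v$ remains with slack below $\rho\,d(v)$ is $O(\eps)$. Fix all such vertices using Lemma~\ref{lem:basic}(ii). The expected total number of steps is $O(\eps n)$, so some outcome is as required.
\end{proof}

\section{Scheduling almost all vertices is enough}\label{sec:plan}

\subsection*{Constants}

Given $\delta\in(0,1]$, define
$$\sigma=\rho\delta,\quad r=\Big\lceil\frac1{\eps\sigma^2}\Big\rceil,\quad g_1=\lceil(\eps\sigma)^{-3}\rceil,\quad g_{i+1}=g_i^4,\quad b=g_r^6,\quad s=b^3,\quad\gamma=s^{-8}.$$
Start with $\delta=1$ and repeatedly replace $\delta$ by the corresponding $\gamma$. The intervals $[\gamma k,\delta k)$ that arise are disjoint. So among the first $\lceil1/\eps\rceil$ values of $\delta$ we can choose one such that
\begin{equation}\label{eq:gap}
|\{v:\gamma k\le d(v)<\delta k\}|\le\eps n.
\end{equation}
All these constants come from a finite set depending only on $\eps$. We take $C$, and therefore $k$, sufficiently large in terms of them. In particular $C\ge s$.

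\subsection*{Three kinds of vertices}

Call a clique of $G$ \emph{large} if it has more than $(1-\gamma)k$ vertices. Two large cliques through a vertex $x$ both lie in $N[x]$, so they share more than $(1-2\gamma)k$ vertices. In particular, no large clique meets two disjoint large cliques.

Form a family $\mathcal Q$ by repeatedly taking a largest large clique disjoint from those taken before. Then $|\mathcal Q|\le2n/k$. For $Q\in\mathcal Q$ put $d_Q=k-|Q|<\gamma k$. A largest clique through $v\in Q$ meets no other member of $\mathcal Q$, so $d(v)=d_Q$. Also, $v$ has fewer than $d_Q$ neighbours outside $Q$. Thus at most $\gamma kn$ edges leave the cliques of $\mathcal Q$. A vertex outside these cliques with $d(v)<\gamma k$ has more than $k/2$ neighbours in one of them, so there are at most $2\gamma n$ such vertices.

Apply Lemma~\ref{lem:slack}. Then use Lemma~\ref{lem:basic}(ii) to fix the vertices just mentioned and those counted in~\eqref{eq:gap}. Finally, fix every vertex on which $\alpha$ and $\beta$ agree. All this takes $O(\eps n)$ steps. From now on $H$ is the remaining graph. Each $Q\in\mathcal Q$ is replaced by its remaining part, while $d_Q$ keeps its value. The vertices of $H$ are of three kinds.
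\begin{itemize}
\item The \emph{roomy} vertices lie in no clique of $\mathcal Q$. They have $d(v)\ge\delta k$, and hence slack at least $\sigma k$.
\item The vertices of \emph{wide} cliques, those with $d_Q\ge s$, have slack at least $\rho\,d_Q$.
\item The vertices of \emph{tight} cliques, those with $d_Q<s$, form a set $T$ with $|T|\le t$.
\end{itemize}
A neighbour of $v$ in $H$ is \emph{outer} unless it lies in the same clique of $\mathcal Q$ as $v$. For $Q\in\mathcal Q$, let $P_Q$ be the set of colours not used on the fixed vertices of the original clique. Then
\begin{equation}\label{eq:palette}
|P_Q|=|Q|+d_Q,\qquad\text{and}\qquad L(v)\subseteq P_Q,\quad|P_Q\setminus L(v)|\le d_Q\quad\text{for all }v\in Q.
\end{equation}

\subsection*{Plans}

A \emph{plan} consists of a set $B\subseteq V(H)$ of \emph{dropped} vertices and a sequence of $L$-colourings of $H-B$, from $\alpha$ to $\beta$, that recolours each vertex at most twice. The plan ignores the colours of $B$. Its steps are called \emph{moves}.

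Put $\ell_Q=6b^2$ if $Q$ is wide and $\ell_Q=1$ if $Q$ is tight. A move of a vertex of $Q$ is \emph{prompt} if the colour it takes was given up in one of the preceding $\ell_Q$ moves within $Q$. Otherwise it is \emph{belated}.

The next lemma puts the dropped vertices back. Its look-ahead rule is Belady's paging rule~\cite{Belady}, which is a standard tool in recolouring~\cite{Cereceda,BousquetPerarnau}.

\begin{lemma}\label{lem:reinsert}
If there is a plan with $m$ moves, of which $m'$ are belated, then the distance between the $L$-colourings $\alpha$ and $\beta$ of $H$ is at most
$$m+m'+O\big(|B\setminus T|/\sigma+s\,|B\cap T|\big).$$
\end{lemma}
\begin{proof}
Follow the plan. Just before a vertex moves to a colour $c$, recolour each of its dropped neighbours $w$ that has colour $c$. A colour in $L(w)\setminus\{c\}$ is \emph{allowed} for $w$ if no neighbour of $w$ has it and, in case $w$ lies in a wide clique $Q$, it was not given up in any of the last $\ell_Q$ moves within $Q$. Give $w$ an allowed colour for which the next move of an outer neighbour to that colour comes as late as possible, or never.

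For the three kinds of vertices, the number of allowed colours is at least $\sigma k/2$, $\rho d_Q/2$ and $1$, respectively. The outer neighbours make at most $2k$, $2d_Q$ and $2s$ moves, respectively. If the next recolouring of $w$ is caused by an outer neighbour, then outer neighbours move to every allowed colour in the meantime, counting the move that causes it. So outer neighbours cause at most $1+4/\sigma$ recolourings of $w$ if $w\notin T$, and at most $1+2s$ if $w\in T$.

A move within a clique $Q$ displaces at most one dropped vertex of $Q$. Suppose that the move is prompt and takes colour $c$. When $c$ was given up, no dropped vertex of $Q$ had that colour. If $Q$ is wide, then $c$ has not been allowed since, so no vertex of $Q$ is displaced. If $Q$ is tight, then a displaced vertex of $Q$ took colour $c$ after the previous move within $Q$. That recolouring was caused by an outer neighbour, and we charge the displacement to it.

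When the plan is finished, fix $H-B$ and apply Lemma~\ref{lem:basic}(i). This takes at most $2|B|$ further steps.
\end{proof}

\section{A random timetable}\label{sec:time}

We first choose a scale. For a roomy vertex $v$ and a colour $c$, let $m_v(c)$ be the number of roomy neighbours $u$ of $v$ with $c\in\{\alpha(u),\beta(u)\}$. Then $\sum_cm_v(c)\le2k$. Given $g$, call $c$ \emph{light} for $v$ if $m_v(c)\le k/g^2$, \emph{heavy} if $m_v(c)>k/\sqrt g$, and \emph{medium} otherwise. Let $\lambda(v)$ be the sum of $m_v(c)$ over the medium colours. The medium ranges for $g_1,\dots,g_r$ are disjoint, so we can choose $g\in\{g_1,\dots,g_r\}$ with
\begin{equation}\label{eq:medium}
\sum_{v\text{ roomy}}\lambda(v)\le2kn/r\le2\eps\sigma^2kn.
\end{equation}

Put $N=\lceil k/(gb)\rceil$. Give each colour $c$ an independent uniformly random \emph{time} $\tau(c)\in(0,gN)$. Divide this interval into $g$ \emph{blocks} of length $N$, and each block into \emph{slots} of length $1$. Let $h(c)\in[g]$ be the index of the block containing $\tau(c)$. A vertex $v$ \emph{rises} if $h(\alpha(v))<h(\beta(v))$ and \emph{falls} if $h(\alpha(v))>h(\beta(v))$.

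The plan goes through the blocks in order. Moves take place at the opening of a block, at the times $\tau(c)$ inside it, and at its closing. Each time $\tau(c)$ has three consecutive \emph{stages}. After the last block comes a \emph{final phase}. Unless stated otherwise, moves scheduled for the same moment are made in any order. We will obey the following rule.
\begin{enumerate}[($\star$)]
\item A vertex $v\notin B$ leaves $\alpha(v)$ no later than stage 1 of $\tau(\alpha(v))$, and takes $\beta(v)$ no earlier than stage 2 of $\tau(\beta(v))$.
\end{enumerate}
The intermediate colour of a vertex that moves twice is its \emph{host}, and the vertex is a \emph{guest} of that colour. Since $\alpha$ and $\beta$ are proper, ($\star$) excludes every conflict that does not involve a host.

\section{The large cliques}\label{sec:cliques}

Fix $Q\in\mathcal Q$. Extend the map $\alpha(v)\mapsto\beta(v)$, for $v\in Q$, to a permutation $\pi$ of $P_Q$. For $c\in P_Q$, let $v_c$ be the vertex of $Q$ that goes from $c$ to $\pi c$. If there is none, introduce a \emph{dummy} vertex $v_c$. By~\eqref{eq:palette} there are $d_Q$ dummies, and they include all $v_c$ with $\pi c=c$. We schedule dummies like other vertices. At the end we omit the moves of dummies and dropped vertices, without altering the remaining moves. All arbitrary choices follow a fixed rule.

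Each colour will have at most one guest in $Q$. For every vertex that is to reach its target in the final phase, draw an arc from its host to its target. These arcs form disjoint paths and cycles, and we will make sure that no cycle survives. In the final phase we treat the paths one at a time, each from its last arc to its first. This is the usual way to recolour a complete graph~\cite[Lemma~5]{BonamyBousquet}.

\subsection*{Wide cliques}

Let $Q$ be wide. A rising vertex will use as its host a colour that a falling vertex has just left. If that colour is the target of another falling vertex, then the guest must move on in good time. We arrange this by sorting hosts and guests into types.

Call $c\in P_Q$ \emph{regular} if $\pi c\ne c$ and the values of $h$ on any two distinct colours among $\pi^{-1}c,c,\pi c,\pi^2c$ differ by at least $3$. A colour with $\pi c\ne c$ is regular with probability $1-O(1/g)$. Drop $v_c$ if $c$ is not regular. For regular $c$ we make the following definitions.
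\begin{itemize}
\item If $v_c$ rises, it makes a \emph{request} at time $\tau(c)$. The request has type $*$ if $v_{\pi c}$ falls, and type $h(\pi c)-1$ if $v_{\pi c}$ rises.
\item If $v_c$ falls, it \emph{offers} the colour $c$ at a time $\theta(c)$ specified below. The offer has type $*$ if $v_{\pi^{-1}c}$ rises, and type $h(c)$ if $v_{\pi^{-1}c}$ falls.
\end{itemize}
Treat the requests in order of time. If possible, serve a request with an unused offer of the same type from the preceding slot of the same block. For type $*$, require also that the new arc closes no cycle; this excludes at most one offer. Drop the vertices whose requests are not served.

A served vertex $v_a$ moves to the offered colour in stage 1 of $\tau(a)$. It moves on to $\pi a$ in the final phase if its type is $*$, and in stage 2 of $\tau(\pi a)$ otherwise. A falling vertex $v_c$ moves to $\pi c$ in stage 3 of $\theta(c)$, where $\theta(c)$ is defined as follows.
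\begin{enumerate}[(a)]
\item If $v_{\pi c}$ rises, then $\theta(c)=\tau(\pi c)$.
\item If $v_{\pi c}$ falls and $\pi c$ has a guest $v_a$, then $\theta(c)=\tau(\pi a)$.
\item If $v_{\pi c}$ falls and $\pi c$ has no guest, then $\theta(c)$ is a new, independent, uniformly random time in block $h(\pi c)+1$. We drop $v_c$, but its offer stands.
\end{enumerate}
In case (b) the offer of $\pi c$ has type $h(\pi c)$, so here too $\theta(c)$ lies in block $h(\pi c)+1$. The definition is not circular: in cases (b) and (c), any offer of $\pi c$ is made in a block with index at most $h(\pi^2c)+1<h(\pi c)$.

Finally, drop every vertex that has a move in a slot containing more than $b^2$ of the times $\tau(c)$. At most three moves within $Q$ take place at any time $\tau(c)$, and the expected number of other such times in its slot is at most $b$. By Markov's inequality this drops $O(k/b)$ vertices in expectation.

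Rule ($\star$) holds by construction. To see that there is no conflict within $Q$, consider a colour $c$ with guest $v_a$. The vertex $v_c$ leaves $c$ in the slot before $v_a$ arrives. If $v_{\pi^{-1}c}$ falls, then by (b) it arrives one stage after $v_a$ leaves. If $v_{\pi^{-1}c}$ rises, then it and $v_a$ both have type $*$. They then move in the final phase, with $v_a$ first.

The key point is that supply and demand nearly balance, by a reflection symmetry of the cycles of $\pi$.

\begin{lemma}\label{lem:balance}
In a wide clique, the expected number of unserved requests and unused offers is $O(k/g)$.
\end{lemma}
\begin{proof}
Let $D_{i,x}$ and $S_{i,x}$ count the requests and the offers of type $x$ in block $i$. These numbers depend only on $h$. For a colour $c$ with $\pi c\ne c$, the triples
$$\big(h(c),h(\pi c),h(\pi^2c)\big)\qquad\text{and}\qquad\big(h(\pi c),h(c),h(\pi^{-1}c)\big)$$
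have the same distribution, whether or not $\pi^2c=c$. Suppose that $c$ is regular. If the first triple is $(y,z,u)$ with $y<z$, then $v_c$ makes a request in block $y$, of type $*$ if $u<z$ and of type $z-1$ if $u>z$. If the second triple is $(y,z,u)$ with $y<z$, then $v_c$ makes an offer in block $y$ or $y+1$, of type $*$ if $u<z$ and of type $z$ if $u>z$.

So the two distributions of block and type would coincide, were it not for regularity and for the shifts from $z$ to $z-1$ and from $y$ to $y+1$. Each shift amounts to changing $h(\pi c)$ by one, in cases determined by the relative order of the values of $h$ on $\pi^{-1}c,c,\pi c,\pi^2c$. On regular outcomes this change preserves the relative order, so it is injective. Outcomes are uniformly distributed, and all but a fraction $O(1/g)$ are regular. Hence each distribution is altered by $O(1/g)$ in total variation, and
$$\sum_{i,x}|\E D_{i,x}-\E S_{i,x}|=O(k/g).$$
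Each $D_{i,x}$ and $S_{i,x}$ is a sum of at most $k$ indicators, each independent of all but $O(1)$ others. So its variance is $O(k)$, and
$$\E\sum_{i,x}|D_{i,x}-S_{i,x}|=O(k/g+g^2\sqrt k)=O(k/g).$$

Now condition on $h$ and on all times in the blocks before block $i$. The requests in block $i$ occur at independent uniform times. So do the offers. Indeed, an offer in case (a) occurs at the time of the target of a falling vertex, an offer in case (b) occurs at the time of the target of a rising vertex, and different offers use different vertices.

Let $D$ count the requests of type $x$ in a slot of block $i$ other than the first, and let $S$ count the offers of type $x$ in the preceding slot. Both are binomial with variance at most $k/N$, so
$$\E|D-S|\le|D_{i,x}-S_{i,x}|/N+2\sqrt{k/N}.$$
At most $|D-S|+2$ of these requests and offers are left over. The requests in first slots and the offers in last slots number at most $2k/N$ in expectation. Summing over all slots and the at most $g+1$ types, the expected number left over is
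$$O\big(k/g+g^2\sqrt{kN}+g^2N+k/N\big).$$
This is $O(k/g)$, because $N=O(k/b)$, $b\ge g^6$ and $k/N\le gb$.
\end{proof}

In case (c), the colour $\pi c$ is either not regular or an unused offer. The same is true of the last colour of each path in the final phase. So the expected numbers of vertices dropped so far and of paths are both $O(k/g)$.

\subsection*{Tight cliques}

Let $Q$ be tight. Now there are too few unused colours to keep a stock of offers, so we use only hosts that are not needed before the final phase.

Call $c\in P_Q$, and also $v_c$, \emph{direct} if $v_c$ falls and $v_{\pi c}$ rises, and \emph{indirect} otherwise. A direct vertex $v_c$ moves to $\pi c$ in stage 3 of $\tau(\pi c)$. For indirect $c$, put $f(c)=\pi^{-1}c$ if $\pi^{-1}c$ is direct, and $f(c)=c$ otherwise. We say that $f(c)$ is \emph{offered} at time $\tau(c)$. In both cases $f(c)$ is the target of an indirect vertex. As $f$ is injective, it is a bijection from the indirect colours to the targets of the indirect vertices.

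Put $K=s^2$. For indirect $c$, let $c'$ be the indirect colour that comes last before $c$ in the same block. If $c'$ does not exist, or if $\tau(c)-\tau(c')>K$, drop $v_c$. This happens at most $g+gN/K=O(k/s^2)$ times. Otherwise $v_c$ moves to the host $f(c')$ in stage 1 of $\tau(c)$, and moves to $\pi c$ in the final phase.

Since $f$ is a bijection, the number of paths in the final phase is at most the number of indirect vertices without a host, which is $O(k/s^2)$. Drop one vertex from each cycle, including each loop. To count the cycles, condition on $h$, ignore the restriction involving $K$, and reveal the indirect colours in order of time. The next one is uniform among those remaining in its block, and at most one choice closes a cycle. So the expected number of cycles is at most $g(1+\ln k)\le k/s^2$.

Again ($\star$) holds. There is no conflict within $Q$, because each host is vacated before its guest arrives and is not needed again before the final phase.

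A vertex $v_c\in Q$ is direct precisely when $h(\pi c)$ is smaller than both $h(c)$ and $h(\pi^2c)$. Hence
\begin{equation}\label{eq:direct}
\Pr(v_c\text{ is direct})\ge\tfrac13-O(1/g).
\end{equation}

\subsection*{Edges leaving the cliques}

Carry out the above for all cliques, with the same times $\tau$. A vertex $w\in Q$ that has been given a host \emph{clashes} if its host
\begin{itemize}
\item is not in $L(w)$, or
\item equals $\alpha(x)$ or $\beta(x)$ for an outer neighbour $x$, or
\item equals the host of a neighbour $x$ in another clique with $h(\alpha(x))\le h(\alpha(w))$.
\end{itemize}
Drop all vertices that clash. After this the moves in the cliques respect the lists, and there is no conflict between two cliques.

\begin{lemma}\label{lem:clash}
Each vertex $w\in Q$ clashes with probability at most $1/s^2$.
\end{lemma}
\begin{proof}
Condition on $h$, put $i=h(\alpha(w))$, and condition also on all times in earlier blocks. This determines the hosts assigned in earlier blocks. The times in block $i$, including those from case (c), are independent and uniform. For each clique, the conditioning determines which colours are offered in block $i$, and which of these random variables is the time of each offer.

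A colour $c$ can be the host of $w$ only if $Q$ offers it in block $i$ at a time $\theta$ with $0<\tau(\alpha(w))-\theta\le K$. This has probability at most $K/N$. By~\eqref{eq:palette}, at most $4d_Q$ colours are excluded by the first two conditions and by the hosts from earlier blocks.

Next let $x$ be a neighbour of $w$ in another clique, with $h(\alpha(x))=i$. A colour $c$ can be the host of both only if its offer times $\theta,\theta'$ in the two cliques satisfy
$$0<\tau(\alpha(w))-\theta\le K\qquad\text{and}\qquad0<\tau(\alpha(x))-\theta'\le K.$$
Note that $\alpha(w)\ne\alpha(x)$. So if the two conditions involve the same pair of variables, they contradict each other. Otherwise they hold together with probability at most $(K/N)^2$. As $k/N\le gb$ and $d_Q<\gamma k$, the probability of a clash is at most
$$4d_QK/N+d_Qk(K/N)^2\le5\gamma(Kgb)^2\le s^{-2}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:cliques}
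The expected number of dropped vertices and belated moves in $Q$ is $O(k/g)$ if $Q$ is wide, and $O(k/s^2)$ if $Q$ is tight.
\end{lemma}
\begin{proof}
We have established these bounds for the dropped vertices and for the paths in the final phase. They also hold for the $d_Q<\gamma k$ dummies.

Apart from the first move on each path, every move takes over its colour from a specific vertex: the guest of that colour if there has been one, and its initial holder otherwise. Each vertex plays this role for at most two moves. Suppose that it is neither dropped nor a dummy. In the final phase, and throughout a tight clique, the two moves are then consecutive within $Q$. In the remaining case they lie in the same slot or in consecutive slots, and two slots contain at most $6b^2$ moves within $Q$. So the move is prompt.
\end{proof}

\section{The roomy vertices}\label{sec:roomy}

Let $v$ be roomy, and write $i=h(\alpha(v))$ and $j=h(\beta(v))$. If $i>j$, then $v$ moves to $\beta(v)$ at the closing of block $j$. If $i<j<g$, then $v$ moves to a host at the opening of block $i$, and to $\beta(v)$ at the closing of block $j$. In all other cases drop $v$.

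We choose the hosts one by one, in order of increasing $i$. The host of $v$ is any colour $c\in L(v)$ with $h(c)=j+1$ that differs from
\begin{itemize}
\item the initial colours, targets and hosts of the neighbours of $v$ in the cliques;
\item $\alpha(u)$, for every roomy neighbour $u$ with $h(\beta(u))\ge i$;
\item the hosts already chosen for roomy neighbours.
\end{itemize}
If there is no such colour, drop $v$.

Rule ($\star$) holds, and there are no conflicts. Indeed, a roomy neighbour $u\notin B$ with $\alpha(u)=c$ has $h(\beta(u))<i$, so it leaves $c$ before $v$ arrives. One with $\beta(u)=c$ arrives at the closing of block $j+1$, after $v$ has left. Conflicts with the cliques are excluded by the first condition and by the removal of clashes. We have thus constructed a plan.

\begin{lemma}\label{lem:roomy}
The expected number of dropped roomy vertices is $O(\eps\sigma n)$.
\end{lemma}
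\begin{proof}
At most $\gamma kn$ edges leave the cliques. So all but $\sqrt\gamma\,n\le\eps\sigma n$ roomy vertices have at most $\sqrt\gamma\,k$ neighbours in them. Let $v$ be such a vertex.

Call $\alpha(v)$, $\beta(v)$ and the at most $2\sqrt g$ colours that are heavy for $v$ \emph{pinned}. Condition on their values of $h$. With probability $1-O(1/\sqrt g)$ we have $j<g$, and no pinned colour other than $\beta(v)$ lies in block $j$ or $j+1$. Assume this. We may also assume that $i<j$, as otherwise $v$ falls and is not dropped.

Let $Y$ be the number of $c\in L(v)$ with $h(c)=j+1$. At most $3\sqrt\gamma\,k+X$ of these colours are excluded, where $X$ counts the roomy neighbours $u$ such that
$$\big(h(\alpha(u))=j+1\text{ and }h(\beta(u))\ge i\big)\quad\text{or}\quad\big(h(\alpha(u))\le i\text{ and }h(\beta(u))=j\big).$$
Recall that $\alpha(u)\ne\beta(u)$. If neither colour is pinned, then $u$ is counted with probability
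$$\frac{g-i+1}{g^2}+\frac i{g^2}=\frac1g+\frac1{g^2}.$$
If $\alpha(u)$ is pinned, the first alternative is impossible. If $\beta(u)$ is pinned, the second is impossible, because $\beta(u)\ne\beta(v)$. In these cases $u$ is counted with probability at most $1/g$.

Write $X=X_1+X_2$, where $X_2$ counts the neighbours $u$ for which $\alpha(u)$ or $\beta(u)$ is medium. Then $\E X_2\le2\lambda(v)/g$. Each term of $X_1$ depends on at most two unpinned colours, and these are light. So it is independent of all but at most $2k/g^2$ terms. Therefore
$$\E X_1\le\frac{\deg_H(v)}g+\frac k{g^2},\qquad\operatorname{Var}X_1\le\frac{4k^2}{g^3}.$$
Since $v$ has slack at least $\sigma k$, we also have
$$\E Y\ge\frac{\deg_H(v)+\sigma k-2\sqrt g-2}g,\qquad\operatorname{Var}Y\le\frac kg.$$
It follows that $\E Y-\E X_1-3\sqrt\gamma\,k\ge\sigma k/(2g)$. So if $v$ is dropped, one of $\E Y-Y$, $X_1-\E X_1$ and $X_2$ is at least $\sigma k/(6g)$. The inequalities of Chebyshev and Markov now give
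$$\Pr(v\text{ is dropped})=O\Big(\frac1{\sqrt g}+\frac g{\sigma^2k}+\frac1{\sigma^2g}+\frac{\lambda(v)}{\sigma k}\Big)=O\Big(\eps\sigma+\frac{\lambda(v)}{\sigma k}\Big).$$
Summing over $v$ and using~\eqref{eq:medium} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex outside $T$ moves twice only if it rises, which has probability at most $\frac12$. A vertex of $T$ moves twice only if it is indirect. By~\eqref{eq:direct}, the number $m$ of moves satisfies
$$\E m\le\tfrac32n+\tfrac16|T|+O(n/g).$$
There are at most $2n/k$ cliques, so Lemmas~\ref{lem:cliques} and~\ref{lem:roomy} give
$$\E m'=O(n/g),\qquad\E|B\setminus T|=O(\eps\sigma n),\qquad\E|B\cap T|=O(n/s^2).$$
Hence the bound in Lemma~\ref{lem:reinsert} has expectation at most $\frac32n+\frac16t+O(\eps n)$, and some outcome does at least as well. Adding the $O(\eps n)$ steps used to pass from $G$ to $H$ completes the proof.
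\end{proof}

\section{Open problems}

\begin{itemize}
\item Can the term $\frac16t$ be removed from Theorem~\ref{thm:main}? That would give $\diam\C_{\Delta+2}(G)\le(\frac32+o(1))n$ for all graphs as $\Delta\to\infty$. The case to understand is a disjoint union of cliques of size $\Delta-O(1)$, joined by a graph of bounded degree.

\item Our constant $C$ is enormous, because of the two pigeonhole arguments. Is the true error term in Corollary~\ref{cor}(i) polynomially small in $k-\omega$?

\item Is $\diam\C_k(G)\le n+(1+o(1))\mu$ as $k-\Delta\to\infty$? This would strengthen Corollary~\ref{cor}(ii). The bipartite graphs of~\cite{Large} show that $k-\omega\to\infty$ is not enough for such a bound.

\item Does $(\frac32+o(1))n$ also bound the diameter for list colourings from an arbitrary palette, when $\min_v(|L(v)|-\deg(v))\to\infty$?
\end{itemize}

\end{document}
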